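\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\ZL}{\mathscr{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\bn}{\bar{\mathrm{n}}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\quo}{\varGamma\backslash G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
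\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Uniform Mean Lindel\"of Hypothesis on Bianchi Manifolds]{Uniform Mean Lindel\"of Hypothesis and Short Second Moments on Bianchi Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the second moment of symmetric square $L$-functions on a Bianchi manifold, over $t_f\leq T$, is shown to be $O((T+|s|)^{3+\eps})$ at every point $s$ of the critical line. Thus the mean Lindel\"of hypothesis holds with no loss in $s$ for $|s|\leq T$. On short spectral intervals the bound is lowered as far as $O(T^{8/3+\eps})$, and hybrid subconvexity follows.
\end{abstract}

\maketitle

\section{Introduction}

Fix an imaginary quadratic field $F$ of class number one, with ring of integers $\SO$, and put $\varGamma=\SL_2(\SO)$. The letter $f$ will run over an orthonormal basis of Hecke--Maass cusp forms on the Bianchi manifold $\varGamma\backslash\BH^3$, and the Laplace eigenvalue of $f$ is written $1+4t_f^2$. We take $t_f\geq0$; the finitely many imaginary $t_f$, if there are any, count as $0$ in summation conditions.

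In 1984, Iwaniec \cite{Iwa} connected the prime geodesic theorem on the modular surface with a mean Lindel\"of hypothesis for $L(s,\Sym f)$, which Luo and Sarnak \cite{LS} later proved. In 2001, Koyama \cite{Koy} showed that the same hypothesis over $\mathbb{Q}(i)$ would sharpen the three-dimensional theorem of Sarnak \cite{Sar}. The expected size of the second moment is then $T^{3+\eps}$, and the exponents $4$, $11/3$, $7/2$ were reached in \cite{BCC,BF,Qi2}.

In 2026, Li and Qi \cite[Theorem 1]{LQ} arrived at the exponent $3$:
\begin{equation}\label{1eq: LQ}
\sum_{T\leq t_f\leq 2T}|L(s,\Sym f)|^2\ll |s|^{12}\,T^{3+\eps},\qquad \Re (s)=\frac12 .
\end{equation}
This has Lindel\"of strength only for $|s|\leq T^{\eps}$. For a short interval $[T,T+M]$ their bound is still $|s|^{12}T^{3+\eps}$, and they explain why their argument cannot go below $T^3$ \cite[Proposition 3, Remark 3.1]{LQ}.

Our first result removes the factor $|s|^{12}$.

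\begin{thm}\label{thm: uniform}
For $T\geq1$ and $\Re(s)=1/2$ we have
\begin{equation}\label{1eq: uniform}
\sum_{t_f\leq T}|L(s,\Sym f)|^2\ll_{\eps}(T+|s|)^{3+\eps}.
\end{equation}
\end{thm}

So the mean Lindel\"of hypothesis holds uniformly for $|s|\leq T$. At the end of this range, $T^{3+\eps}$ is what convexity gives for a single term of the sum. Theorem \ref{thm: uniform} is the case of the interval $[0,T]$ in our main theorem.

\begin{thm}\label{thm: main}
Let $T\geq0$, $M\geq1$, and $s=1/2+i\tau$ with $\tau$ real. Put $H=M+\big||\tau|-2T\big|$. Then
\begin{equation}\label{1eq: main}
\sum_{T\leq t_f\leq T+M}|L(s,\Sym f)|^2\ll_{\eps}(T+M+|s|)^{2+\eps}\big(\sqrt{MH}+H^{2/3}\big).
\end{equation}
\end{thm}

\begin{cor}
Let $s=1/2+i\tau$ and $1\leq M\leq T$. Then
\begin{align}
\label{1eq: short}
\sum_{T\leq t_f\leq T+M}|L(s,\Sym f)|^2&\ll M^{1/2}T^{5/2+\eps}+T^{8/3+\eps}, && \text{if } |s|\ll T,\\
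\label{1eq: drop}
\sum_{T\leq t_f\leq T+M}|L(s,\Sym f)|^2&\ll MT^{2+\eps}, && \text{if } \big||\tau|-2T\big|\ll M.
\end{align}
Moreover, with $U_f=|t_f|+|s|$ and $H_f=1+\big||\tau|-2|t_f|\big|$,
\begin{equation}\label{1eq: subconvex}
L(s,\Sym f)\ll U_f^{1+\eps}H_f^{1/3}.
\end{equation}
\end{cor}

The bound \eqref{1eq: short} saves a power over $T^3$ whenever $M\leq T^{1-\delta}$, and \eqref{1eq: drop} is mean Lindel\"of on intervals of every length. Convexity gives $(|s|U_fH_f)^{1/2+\eps}$ in place of \eqref{1eq: subconvex}, so the latter is subconvex when $|s|H_f^{1/3}\geq U_f^{1+\delta}$, for instance when $t_f^{2/3+\delta}\leq|s|\leq t_f$.

On the modular surface, short second moments were treated by Lam \cite{Lam} and by Khan and Young \cite{KY}; the latter obtained subconvexity for $t_f^{6/7+\delta}\leq|\tau|\leq(2-\delta)t_f$. Over number fields, subconvexity in $s$ for fixed $f$ is due to Qi \cite{Qi1}.

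\begin{remark}
The Lindel\"of hypothesis predicts \eqref{1eq: drop} with no condition on $\tau\ll T$. We do not prove this: for fixed $s$ and $M\geq T^{1/3}$, the bound \eqref{1eq: short} is too large by $(T/M)^{1/2}$. Nor do we claim a new exponent in the prime geodesic theorem, where only $|s|\leq T^\eps$ matters; for that problem see \cite{LQ,Kan}.
\end{remark}

The main step of the proof is an estimate for quadratic $L$-functions whose discriminants lie in a thin sector. Let $\ZL(s,q)$ be the Zagier $L$-function over $F$ (see \S\ref{sec: Zagier}). For a fundamental discriminant $q$ it is the $L$-function of the character of $F(\sqrt q)/F$.

\begin{thm}\label{thm: sector}
For $Y\geq1$, $\theta>0$, real $\vartheta$, and $\Re(s)=1/2$ we have
\[
\sum_{\substack{0<|q|\leq Y\\ |\arg q-\vartheta|\leq\theta}}|\ZL(s,q)|^2\ll_\eps Y\big(\theta Y+\sqrt Y+|s|\big)(Y|s|)^{\eps}.
\]
\end{thm}

For $\theta\asymp1$ this is a known consequence of the quadratic large sieve. The point is that the angle may shrink to $Y^{-1/2}+|s|/Y$ with no loss.

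We do not use the Kuznetsov formula. By Shimura's integral \cite{Shi}, $L(s,\Sym f)$ is a period of $f$ against a product $E\,\overline{\Theta}$ of Eisenstein and theta series, so Bessel's inequality bounds the moment by $\int|E|^2|\Theta|^2$. This way of estimating periods goes back to Bernstein and Reznikov \cite{BR}. Nelson \cite{Nel1,Nel2} applied half-integral weight periods, and the Poisson expansion of $|\Theta|^2$, to symmetric squares. Our test vectors are localized in the spirit of \cite{NV}.

For these vectors, $|\Theta(g)|^2$ is bounded by the number of points of the lattice $\SO^2g$ in a thin box of volume one around a real plane in $\BC^2$. This number is large only if the lattice has a very short vector, a principle used to great effect by Eskin, Margulis, and Mozes \cite{EMM}. We show that the mass of $|E|^2$ on such lattices is controlled by Theorem \ref{thm: sector} for {\it wider} sectors, while the whole integral controls Theorem \ref{thm: sector} for the sector matching the box. An induction on the angle then proves both.

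\subsection*{Notation}
We use $\ll$, $O(\cdot)$, and $\asymp$ in the usual sense. Implied constants may depend on $F$ and on the small number $\eps>0$, which need not be the same each time. The symbol $\doteq$ means equality up to a non-zero factor whose modulus depends only on $F$. Arguments are read modulo $2\pi$.

\section{Preliminaries}

\subsection{Basic Notation}

Let $d_F$ be the discriminant, $c_F=4\pi/\sqrt{|d_F|}$, and $\psi(z)=\exp(ic_F\Im z)$. Let $\nd z$ be the Haar measure on $\BC$ for which $\SO$ has covolume one. Then $\SO$ and $\nd z$ are self-dual for $\psi$. On $\BC^\times$ we write $y=e^{r+i\omega}$ and $\nd^\times y=\nd r\,\nd\omega$.

Let $G=\SL_2(\BC)$ and
\[
\rn(z)=\begin{pmatrix}1&z\\&1\end{pmatrix},\qquad
\bn(x)=\begin{pmatrix}1&\\x&1\end{pmatrix},\qquad
\mm(\lambda)=\begin{pmatrix}\lambda&\\&1/\lambda\end{pmatrix}.
\]
Let $\mathsf e,\mathsf f,\mathsf h$ be the corresponding standard basis of $\mathfrak{sl}_2$. For a non-zero row vector $w\in\BC^2$ let $g_w\in G$ have bottom row $w$. We may take $g_{\lambda w}=\mm(1/\lambda)g_w$, and $g_w\in\mathrm{SU}_2$ if $|w|=1$.

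Put $L_g=\SO^2g$. The vectors in $(0,1)\varGamma g$ are called primitive, and every vector of $L_g$ is an $\SO$-multiple of one of them. We normalize $\nd g$ so that
\begin{equation}\label{2eq: unfold}
\int_{\quo}\ \sum_{w\in L_g\text{ primitive}}\Omega(w)\,\Psi(g)\,\nd g=\int_{\BC^2}\Omega(w)\int_{\BC/\SO}\Psi(\rn(z)g_w)\,\nd z\,\nd w .
\end{equation}
For $0<B\leq A$ and $R\geq1$ define the boxes
\[
\CB_\vartheta(A,B)=\big\{w\in\BC^2:|w|\leq A,\ |\Im(e^{-i\vartheta}w)|\leq B\big\},\qquad \CB_\vartheta(R)=\CB_\vartheta(R,1/R).
\]
Finally, fix a non-negative $b\in C_c^\infty(-1/100,1/100)$ with $b(0)>0$ and $\int b^2=1$.

\subsection{Representations of $\SL_2(\BC)$}

All vectors are assumed smooth. For $\nu$ real, or imaginary with $|\nu|<1$, let $\pi_\nu\subset L^2(\BC^\times,\nd^\times y)$ be the Kirillov model of the spherical unitary representation with Laplace eigenvalue $1+\nu^2$. Thus $\rn(z)W(y)=\psi(zy)W(y)$ and $\mm(\lambda)W(y)=W(\lambda^2y)$. For complex $z$ and $x$, the element $z\mathsf e$ acts as multiplication by $ic_F\Im(zy)$, and the two Casimir relations give
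\begin{equation}\label{2eq: f}
x\mathsf f=-\frac{i}{c_F}\Big\{\Im\Big(\frac xy\Big)\big((\partial_r-1)^2-\partial_\omega^2+\nu^2\big)-2\Re\Big(\frac xy\Big)(\partial_r-1)\partial_\omega\Big\}.
\end{equation}

For real $\sigma$ let $I(\sigma)$ consist of the functions on $\BC^2\smallsetminus\{0\}$ with $v(\lambda w)=|\lambda|^{-2-2i\sigma}v(w)$. It is irreducible under $gv(w)=v(wg)$, with invariant norm $\|v\|^2=\int|v(1,u)|^2\nd u=\int|v(x,1)|^2\nd x$. Set
\[
\widehat v(y)=\int v(1,u)\psi(-uy)\,\nd u,\qquad W_v(y)=|y|^{1-i\sigma}\,\widehat v(y).
\]
Then $v\mapsto W_v$ is an isomorphism $I(\sigma)\to\pi_\sigma$, and $\|W_v\|\doteq\|v\|$.

For $\sigma\neq0$ define $v^*(w)=(2i\sigma/c_F)\,\widehat{g_wv}(0)$ by analytic continuation. The intertwining operator $v\mapsto v^*$ sends $|w|^{-2-2i\sigma}$ to $|w|^{-2+2i\sigma}$, so it is an isometry $I(\sigma)\to I(-\sigma)$. By uniqueness of the Kirillov model,
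\begin{equation}\label{2eq: star}
\widehat{v^*}(y)=\epsilon_\sigma|y|^{-2i\sigma}\,\widehat v(y),\qquad|\epsilon_\sigma|=1.
\end{equation}

For fixed $0\leq\alpha<1-|\Im\nu|$ there is a Sobolev norm $\mathcal S$ of fixed order such that
\begin{equation}\label{2eq: Sobolev}
\big\||y|^{-\alpha}W\big\|\ll\mathcal S(W),\qquad W\in\pi_\nu .
\end{equation}
This is standard (see \cite[\S3.2]{MV}). It is uniform for real $\nu$, by Sobolev's lemma on $\mathrm{SU}_2$ and Hardy's inequality
\begin{equation}\label{2eq: Hardy}
\int|y|^{-2\alpha}|\widehat v(y)|^2\nd y\ll\int|u|^{2\alpha}|v(1,u)|^2\nd u,\qquad0\leq\alpha<1.
\end{equation}
Only finitely many imaginary $\nu$ will occur.

\begin{defn}
Let $\varLambda\geq1$. A vector $v$ of a unitary representation has frequency $\varLambda$ if $\|X_1\cdots X_jv\|\ll_j\varLambda^j$ for all $j\geq0$ and all $X_1,\dots,X_j$ in the unit ball of $\mathfrak{sl}_2(\BC)$.
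\end{defn}

\subsection{The Theta Series}

The Weil representation \cite{Wei} of $G$ on Schwartz functions on $\BC$ is given by $\rn(z)\phi(\xi)=\psi(z\xi^2)\phi(\xi)$, by $\mm(\lambda)\phi(\xi)=|\lambda|\phi(\lambda\xi)$, and, for $c\neq0$, by
\[
\begin{pmatrix}a&*\\c&d\end{pmatrix}\phi(\xi)=\frac2{|c|}\int\psi\Big(\frac{a\xi^2-2\xi\xi'+d\xi'^2}{c}\Big)\phi(\xi')\,\nd\xi'.
\]
The formula $W_\phi(\xi^2)=|\xi|(\phi(\xi)+\phi(-\xi))$ defines a $G$-map onto $\pi_{i/2}$. The Heisenberg operators $\mathsf T(w)\phi(\xi)=\psi(2w_2\xi+w_1w_2)\phi(\xi+w_1)$ satisfy $g^{-1}\mathsf T(w)g=\mathsf T(wg)$.

Let $\Theta(g)=\Theta(g;\phi)\in\BC^4$ have components
\[
\Theta_k(g)=\sum_{n\equiv k\,(\mathrm{mod}\,2)}(g\phi)(n/2),\qquad k\in\SO/2\SO .
\]
Poisson summation in the second coordinate of $\SO^2$ gives
\begin{equation}\label{2eq: theta2}
|\Theta(g)|^2=4\sum_{w\in L_g}\langle\mathsf T(w)\phi,\phi\rangle .
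\end{equation}
The right side is $\varGamma$-invariant, and $\phi\mapsto\Theta(1;\phi)$ is onto. Hence $\Theta(\gamma g)=\varrho(\gamma)\Theta(g)$ for a unitary representation $\varrho$ of $\varGamma$. Upper triangular matrices fix the basis vector $\boldsymbol e_0$, and for $c\neq0$ Poisson summation gives
\begin{equation}\label{2eq: multiplier}
\varrho\begin{pmatrix}a&*\\c&d\end{pmatrix}_{0k}=\frac1{2|c|}\sum_{\alpha\,(\mathrm{mod}\,c)}\psi\Big(\frac{a\alpha^2-k\alpha+dk^2/4}{c}\Big).
\end{equation}

\subsection{Zagier $L$-Functions and the Quadratic Large Sieve}\label{sec: Zagier}

Let $q\equiv k^2\,(\mathrm{mod}\,4)$; this determines $k$ modulo $2$. Let $\rho_{\mathfrak c}(q)$ be the number of roots of $\alpha^2-k\alpha+(k^2-q)/4$ modulo the ideal $\mathfrak c$. Following \cite{Zag}, put
\[
\ZL(s,q)=\frac{\zeta_F(2s)}{\zeta_F(s)}\sum_{\mathfrak c}\frac{\rho_{\mathfrak c}(q)}{\RN(\mathfrak c)^s},
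\]
and put $\ZL(s,q)=0$ if $q$ is not a square modulo $4$. Note that $\ZL(s,0)=\zeta_F(2s-1)$.

\begin{lem}\label{lem: HB}
For $Y\geq1$ and $\Re(s)=1/2$,
\[
\sum_{0<|q|\leq Y}|\ZL(s,q)|^2\ll Y(Y+|s|)(Y|s|)^\eps .
\]
\end{lem}

\begin{proof}
Let $\chi_q$ be the primitive character of $F(\sqrt q)/F$. The quadratic large sieve \cite{HB,GL}, with an approximate functional equation of length $(Y|s|)^{1+\eps}$, gives
\[
\sum_{|q|\leq Y,\ q\text{ square-free}}|L(s,\chi_q)|^2\ll(Y^2+Y|s|)(Y|s|)^\eps ;
\]
see \cite[\S7]{LQ}. By Hensel's lemma, $\ZL(s,q)$ and $L(s,\chi_q)$ have the same Euler factors at $\mathfrak p\nmid q$. At $\mathfrak p\mid q$ we have $\rho_{\mathfrak p^j}(q)\leq2\RN(\mathfrak p)^{\min\{j,v_{\mathfrak p}(q)\}/2}$. Hence $\ZL(s,q)\ll|q|^\eps|L(s,\chi_q)|$. Now write $q=q_0l^2$ with $q_0$ square-free, and sum over $l$.
\end{proof}

\subsection{The Eisenstein Series}

Let $s=1/2+i\tau$ with $\tau\neq0$, and let $v\in I(\tau)$. Define
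\[
E(g)=E(g;v)=\Big(1-\frac1{2s}\Big)\zeta_F(2s)\sum_{\gamma\in\rn(\SO)\backslash\varGamma}v((0,1)\gamma g)\,\varrho(\gamma)^{-1}\boldsymbol e_0
\]
by analytic continuation from large $\Re(s)$, with $v$ held fixed on the unit sphere. Then $E(\gamma g)=\varrho(\gamma)E(g)$.

We compute the Fourier expansion as in \cite[\S2]{EZ}. Insert \eqref{2eq: multiplier}, apply Poisson summation to $d$ in each class modulo $c$, and change $\alpha$ to $d\alpha$. In the $k$-th component, the frequency $q/4$, with $q\equiv k^2\,(\mathrm{mod}\,4)$, then carries the series
\begin{multline*}
\sum_{c\neq0}\frac1{2|c|^{3+2i\tau}}\sum_{d\in(\SO/c\SO)^\times}\ \sum_{\alpha\,(\mathrm{mod}\,c)}\psi\Big(-\frac dc\Big(\alpha^2-k\alpha+\frac{k^2-q}4\Big)\Big)\\
=\sum_{c\neq0}\frac1{2\RN(c)^s}\sum_{\mathfrak c\mid c}\mu\big(c\,\mathfrak c^{-1}\big)\rho_{\mathfrak c}(q)\doteq\frac{\ZL(s,q)}{\zeta_F(2s)} .
\end{multline*}
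Thus
\begin{equation}\label{2eq: Fourier}
E(\rn(z)g_w)=\CC(w)\boldsymbol e_0+\sum_{k}\ \sum_{0\neq q\equiv k^2\,(\mathrm{mod}\,4)}a(q)\,\widehat{g_wv}(q/4)\,\psi(qz/4)\,\boldsymbol e_k,
\end{equation}
where $a(q)\doteq(1-1/2s)\ZL(s,q)$. The constant term $\CC$ is $1-1/2s$ times a fixed linear combination of $\zeta_F(2s)v$ and $\tau^{-1}\zeta_F(2s-1)v^*$. Since $|\zeta_F(2s-1)|\doteq|\tau\zeta_F(2s)|$,
\begin{equation}\label{2eq: constant}
|\CC(w)|^2\ll|s|^\eps\big(|v(w)|^2+|v^*(w)|^2\big).
\end{equation}
The mean square over $z\in\BC/\SO$ of the non-constant part of \eqref{2eq: Fourier} is
\begin{equation}\label{2eq: H}
\CH(w)=\sum_{q\neq0}|a(q)|^2|\widehat{g_wv}(q/4)|^2=16\sum_{q\neq0}\frac{|a(q)|^2}{|q|^2}\,|g_wW_v(q/4)|^2 .
\end{equation}

\subsection{Hecke--Maass Forms}

The forms $f$ generate mutually orthogonal copies of $\pi_{2t_f}$ in $L^2(\quo)$, and $|\Im t_f|\leq7/64$ by \cite{BB}. The isometric embedding of $\pi_{2t_f}$ is $W\mapsto f_W$, with
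\begin{equation}\label{2eq: cusp}
f_W(g)\doteq\sqrt{\omega_f}\sum_{n\neq0}\frac{\lambda_f(n)}{|n|}\,gW(n).
\end{equation}
Here $\lambda_f(n)$ is the Hecke eigenvalue, and $1/\omega_f\doteq L(1,\Sym f)\ll(1+|t_f|)^\eps$ by Rankin--Selberg theory and \cite{Mol}. The function
\[
L(s,\Sym f)=\zeta_F(2s)\sum_{(n)}\lambda_f(n^2)\RN(n)^{-s}
\]
is entire \cite{GJ}, and polynomially bounded in $s$ and $t_f$ on vertical strips.

\section{Initial Reductions}

\subsection{Shimura's Integral}

Let $\sigma$ be real and $|\Im\nu|\leq7/32$. For $v\in I(\sigma)$ and $W\in\pi_\nu$ define the $G$-invariant form
\begin{equation}\label{3eq: ell}
\ell_{\sigma,\nu}(v,W,\phi)=\int_{\BC^2}v(w)\,g_wW(1)\,\overline{g_wW_\phi(1)}\,\nd w\doteq\int v(x,1)Z(\bn(x))\,\nd x,
\end{equation}
where
\begin{equation}\label{3eq: Z}
Z(g)=\int gW(y)\,\overline{gW_\phi(y)}\,|y|^{-1+i\sigma}\nd^\times y .
\end{equation}
These converge absolutely, by \eqref{2eq: Sobolev} with $\alpha=2/3$ for $W$ and $\alpha=1/3$ for $W_\phi$.

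\begin{lem}\label{lem: Shimura}
For $v\in I(\tau)$ and $W\in\pi_{2t_f}$,
\begin{equation}\label{3eq: Shimura}
\int_{\quo}\langle E(g),\Theta(g)\rangle f_W(g)\,\nd g\doteq\sqrt{\omega_f}\Big(1-\frac1{2s}\Big)L(s,\Sym f)\,\ell_{\tau,2t_f}(v,W,\phi).
\end{equation}
If $\sigma,\nu$ are real, $v\in I(\sigma)$, and $v'\in I(\nu)$, then
\begin{equation}\label{3eq: symmetry}
|\ell_{\sigma,\nu}(v,W_{v'},\phi)|=|\ell_{\nu,\sigma}(v',W_v,\phi)| .
\end{equation}
\end{lem}

\begin{proof}
For large $\Re(s)$, unfold the sum over $\gamma$ and insert \eqref{2eq: cusp}. The pair $\pm n\neq0$ contributes
\[
\frac{\lambda_f(n^2)}{|n|^3}\int v(w)\,g_wW(n^2)\,\overline{g_wW_\phi(n^2)}\,\nd w=\frac{\lambda_f(n^2)}{\RN(n)^s}\,\ell_{\tau,2t_f}(v,W,\phi),
\]
by the change $w\to nw$. Analytic continuation gives \eqref{3eq: Shimura}.

Three irreducible representations of $\mathrm{PGL}_2(\BC)$ carry at most one invariant trilinear form up to scalars \cite{Lok}. So it suffices to check \eqref{3eq: symmetry} on $v=|w|^{-2-2i\sigma}$, $v'=|w|^{-2-2i\nu}$, and $\phi=\exp(-c_F|\xi|^2)$. Here $W_{v'}(y)\doteq|y|K_{i\nu}(c_F|y|)/\Gamma(1+i\nu)$, so
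\[
\ell_{\sigma,\nu}\doteq\frac1{\Gamma(1+i\nu)}\int_0^\infty K_{i\nu}(t)e^{-t}t^{1/2+i\sigma}\frac{\nd t}t\doteq\frac{\Gamma(\frac12+i\sigma+i\nu)\Gamma(\frac12+i\sigma-i\nu)}{\Gamma(1+i\sigma)\Gamma(1+i\nu)} .
\]
This is non-zero, and its modulus is symmetric in $\sigma$ and $\nu$.
\end{proof}

\subsection{A Local and a Global Proposition}

\begin{defn}
A Schwartz function $\phi$ is a wave packet of size $R\geq1$ if
\[
|\langle\mathsf T(w)\phi,\phi\rangle|\ll\big(1+|\Re w|/R+R\,|\Im w|\big)^{-5}.
\]
\end{defn}

\begin{prop}\label{prop: local}
There is a constant $c_0>0$ with the following property. Let $U$ be large and $0\leq\nu_0\leq U$. Put
\[
\beta=(U^2-\nu_0^2)/2U,\qquad\beta_1=\max\{\beta,1\},
\]
and let $\beta_1^{1/3}\leq M\leq\beta_1$. Let $\sigma$ be real, let $\nu$ be real or one of the imaginary $2t_f$, and suppose that $|\sigma-U|$ and $|\Re\nu-\nu_0|$ are at most $c_0M$. Then there are $v\in I(\sigma)$, $W\in\pi_\nu$, and a wave packet $\phi$ of size at most $U$, all of frequency $U^{O(1)}$, such that
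\[
|\ell_{\sigma,\nu}(v,W,\phi)|^2\gg\frac1{U^{2+\eps}\sqrt{M\beta_1}} .
\]
Here $v$ is independent of $\nu$, $W$ is independent of $\sigma$, and $\phi$ is independent of both.
\end{prop}

\begin{prop}\label{prop: global}
Let $\phi$ be a wave packet of size $R$, and let $\phi$ and $v\in I(\tau)$ have frequency $\varLambda$. Then there is $\Psi\in L^2(\quo)$ with $\|\Psi\|\ll(R\varLambda|s|)^\eps$ such that $\langle E,\Theta\rangle-\Psi$ is orthogonal to all cusp forms.
\end{prop}

The factor $1-1/2s$ is removed by the following observation.

\begin{lem}\label{lem: center}
Let $X\geq100$ and $B\geq1$, and let $C$ be fixed. Suppose that $\boldsymbol L(s)$ is a vector of holomorphic functions on $|\Re(s)-1/2|\leq1/4$, of Euclidean norm $\ll(X|s|)^C$, and that $|(1-1/2s)\boldsymbol L(s)|\ll B|s|^C$ on $\Re(s)=1/2$. Then $|\boldsymbol L(1/2+i\tau)|\ll B\log X$ for $|\tau|\leq1$.
\end{lem}

\begin{proof}
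By the three-lines theorem, $(s-1/2)e^{s^2}\boldsymbol L(s)\ll B$ for $|\Re(s)-1/2|\leq1/\log X$. Apply the maximum principle to $\boldsymbol L$ on the part $|\Im(s)|\leq2$ of this strip.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Since $\lambda_f(n)$ is real, we may assume $\tau\geq0$. Suppose first that $\tau>0$. Given $\kappa\geq0$, put $U=\max\{\kappa,\tau\}$ and $\nu_0=\min\{\kappa,\tau\}$, so that $\beta_1\asymp1+|\kappa-\tau|$. We claim that for $\beta_1^{1/3}\leq M_0\leq\beta_1$,
\begin{equation}\label{3eq: window}
\Big|1-\frac1{2s}\Big|^2\sum_{|2t_f-\kappa|\leq c_0M_0}|L(s,\Sym f)|^2\ll(1+U)^{2+\eps}\sqrt{M_0\beta_1}.
\end{equation}
This is trivial for bounded $U$. For large $U$, apply Proposition \ref{prop: local} with $(\sigma,\nu)=(\tau,2t_f)$ if $\kappa\leq\tau$. If $\kappa>\tau$, apply it with $(\sigma,\nu)=(2t_f,\tau)$ and use \eqref{3eq: symmetry}. In both cases we get $\phi$ and $v\in I(\tau)$ independent of $f$, and for each $f$ a vector $W\in\pi_{2t_f}$ of bounded norm, with
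\[
|\ell_{\tau,2t_f}(v,W,\phi)|^{-2}\ll U^{2+\eps}\sqrt{M_0\beta_1}.
\]
The $f_W$ are mutually orthogonal. So \eqref{3eq: window} follows from \eqref{3eq: Shimura}, Proposition \ref{prop: global}, and Bessel's inequality.

Now cover $[2T,2T+2M]$ by windows as in \eqref{3eq: window}, with $\kappa$ in this interval. If $|\tau-2T|\geq4M$, then $\beta_1\asymp H$. Take for $M_0$ the point of $[\beta_1^{1/3},\beta_1]$ nearest to $M$. Then $M\ll M_0\ll M+H^{1/3}$, and $O(1)$ windows suffice. If $|\tau-2T|<4M$, take $M_0=\beta_1\ll M$; then $O(\log2M)$ windows suffice. This proves \eqref{1eq: main} with the extra factor $|1-1/2s|^2$ on the left. That factor is $\asymp1$ for $\tau\geq1$, and Lemma \ref{lem: center} disposes of $0\leq\tau\leq1$. \qed

\section{Analysis for the Local Integral}

In this section we prove Proposition \ref{prop: local}.

\subsection{Choice of Test Vectors}

Put $\varDelta=\sqrt{\beta_1/M}$, so that $1\leq\varDelta\leq M$. Let $C_0$ be a large constant, and set
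\[
(\iota,D)=\begin{cases}(0,M),&\text{if }M\leq C_0\varDelta^2,\\ (1,\varDelta^2),&\text{if }M>C_0\varDelta^2.\end{cases}
\]
Then $\varDelta\leq D\ll\varDelta^2$, $D\leq M\leq U$, and $\beta\leq M\varDelta^2$. If $\iota=1$ then $\beta=MD$.

By an {\it amplitude} we mean a function $\sqrt{D\varDelta}\,h(Dr,\varDelta\omega)$, where $h$ is supported in $[-1/100,1/100]^2$ and has bounded derivatives of each order. Let $a_0=\sqrt{D\varDelta}\,b(Dr)b(\varDelta\omega)$. Define phases by $S_1(0)=S_2(0)=0$ and
\[
S_1'(r)=\beta e^{\iota r},\qquad S_2'(r)=\sqrt{(\Re\nu)^2+\beta^2e^{2\iota r}}.
\]
We choose $W$, and $\phi$ supported near $\xi=1$, by
\[
W=e^{-iS_2}a_0,\qquad W_\phi=e^{iS_1}a_0 .
\]

Put $x^*=x$ if $\iota=0$ and $x^*=\bar x$ if $\iota=1$. Define
\[
X_x=x\,\mathsf f+(\beta/c_F)^2x^*\mathsf e,\qquad
\mathcal X=\Big\{x:|\Re x|\leq\frac{U^{-\eps}}{U\varDelta},\ |\Im x|\leq\frac{U^{-\eps}}{UD}\Big\}.
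\]
With $\delta^2=(\beta/c_F)^2xx^*\ll U^{-2\eps}$, we have
\[
\exp X_x=\rn(*)\,\mm(1/\cosh\delta)\,\bn(\tilde x),\qquad\tilde x=x\tanh\delta/\delta .
\]
On the convex set $\mathcal X$, the derivative of $x\mapsto\tilde x$ is within $O(U^{-2\eps})$ of the identity, so this map is injective. We may therefore define $v\in I(\sigma)$ by
\[
v((0,1)\exp X_x)=|\mathcal X|^{-1/2}\,b(U^{1+\eps}\varDelta\Re x)\,b(U^{1+\eps}D\Im x),\qquad x\in\mathcal X,
\]
and $v=0$ off the complex lines through these points. The vectors $v$, $W$, $\phi$ have frequency $U^{O(1)}$, and they depend on $\sigma$ and $\nu$ as required.

The function $v((0,1)g)Z(g)$ is multiplied by $|\lambda|^4$ under $g\to\rn(z)\mm(\lambda)g$. Hence \eqref{3eq: ell} becomes
\begin{equation}\label{4eq: ell}
\ell_{\sigma,\nu}(v,W,\phi)\doteq\int_{\mathcal X}v((0,1)\exp X_x)\,Z(\exp X_x)\big(1+O(U^{-\eps})\big)\nd x .
\end{equation}

\begin{lem}\label{lem: Z}
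We have $|Z(1)|\asymp\sqrt{D/M}$, and $Z(\exp X_x)=Z(1)(1+O(U^{-\eps}))$ for $x\in\mathcal X$.
\end{lem}

\begin{lem}\label{lem: packet}
There is $g_0\in G$, independent of $\sigma,\nu$ and with entries $U^{O(1)}$, such that $g_0^{-1}\phi$ is a wave packet of size $\sqrt{M/\varDelta}$.
\end{lem}

By \eqref{4eq: ell} and Lemma \ref{lem: Z},
\[
|\ell_{\sigma,\nu}(v,W,\phi)|^2\gg|\mathcal X|\,\frac DM\asymp\frac{1}{U^{2+2\eps}M\varDelta}=\frac1{U^{2+2\eps}\sqrt{M\beta_1}} .
\]
Translating all three vectors by $g_0^{-1}$ gives Proposition \ref{prop: local}.

\subsection{Proof of Lemma \ref{lem: Z}}

Let $S=-S_2$ and let $a$ be an amplitude. By \eqref{2eq: f},
\begin{equation}\label{4eq: X}
e^{-iS}X_x(e^{iS}a)=\frac{i\beta^2}{c_F}\Im\Big(\frac{xe^{2\iota r}}y+x^*y\Big)a-\frac i{c_F}\Big\{\Im\Big(\frac xy\Big)\mathcal D_0-\Re\Big(\frac xy\Big)\mathcal D_1\Big\}a,
\end{equation}
where
\begin{align*}
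\mathcal D_0&=(\partial_r-1)^2+2iS'(\partial_r-1)+iS''-\partial_\omega^2-(\Im\nu)^2,\\
\mathcal D_1&=2(\partial_r-1+iS')\partial_\omega .
\end{align*}
The same formula holds in $\pi_{i/2}$ with $S=S_1$.

All derivatives of $S$ are $O(U)$. So $\mathcal D_0a$ is $UD$ times an amplitude, and $\mathcal D_1a$ is $U\varDelta$ times an amplitude. Since $D\ll\varDelta^2$, on the support of $a$ we have
\[
\Im(x/y)\ll|\Im x|+\frac{|\Re x|}{\varDelta}\ll\frac{U^{-\eps}}{UD},\qquad\Re(x/y)\ll\frac{U^{-\eps}}{U\varDelta}.
\]
The first term on the right of \eqref{4eq: X} vanishes if $\iota=1$. If $\iota=0$, then $D=M$ and its coefficient is
\[
\frac{2i\beta^2}{c_F}\big(\Re x\,\sinh r\sin\omega+\Im x\,\cosh r\cos\omega\big)=\frac{2i\beta^2\Im x}{c_F}+O\Big(\frac{\beta^2U^{-\eps}}{UM\varDelta^2}\Big),
\]
where the error is $O(U^{-\eps})$. These bounds are stable under $D^{-1}\partial_r$ and $\varDelta^{-1}\partial_\omega$. Hence there is a real $\alpha_x$, {\it the same in both representations}, such that $X_x-i\alpha_x$ maps $e^{iS}a$ to $U^{-\eps}e^{iS}$ times an amplitude.

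Expand $\exp(X_x-i\alpha_x)$ by Taylor's formula to a large fixed order. The matrices $\exp(tX_x)$, $0\leq t\leq1$, have entries $O(U)$, so the remainder can be made $O(U^{-A})$ in the norm $\mathcal S$, for any $A$. By \eqref{2eq: Sobolev} it is negligible in \eqref{3eq: Z}. The factors $e^{i\alpha_x}$ cancel. With $t=Dr$, we obtain
\[
Z(\exp X_x)=\int\big(b(t)^2+U^{-\eps}h_x(t)\big)e^{-t/D}e^{i\varphi(t)}\nd t+O(U^{-10}),
\]
where $h_x$ is supported in $[-1/100,1/100]$ with bounded derivatives, $h_0=0$, and
\[
\varphi(t)=\sigma t/D-S_1(t/D)-S_2(t/D).
\]
The choice of $\beta$ gives $\beta+\sqrt{\nu_0^2+\beta^2}=U$. Hence $|\varphi'(0)|\leq2c_0M/D$.

If $\iota=0$, then $\varphi$ is linear with slope at most $2c_0$, and the lemma is clear. If $\iota=1$, then $-\varphi''\asymp\beta/D^2=M/D>C_0$, and the higher derivatives are $O(M/D)$. The stationary point is $O(c_0)$, so $b\gg1$ there. Stationary phase gives $|Z(1)|\asymp\sqrt{D/M}$ once $C_0$ is large. The second derivative test bounds the contribution of $h_x$ by $O(U^{-\eps}\sqrt{D/M})$. \qed

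\subsection{Proof of Lemma \ref{lem: packet}}

Write $\xi=1+u_1+iu_2$, so that $r=\log|\xi|^2$ and $\omega=2\arg\xi$. Since $\varDelta\leq D\ll\varDelta^2$, the functions $Dr$ and $\varDelta\omega$ have bounded derivatives in the variables $Du_1$, $\varDelta u_2$, and these variables are bounded on the support of $\phi$.

If $\iota=1$, then $S_1=\beta|\xi|^2-\beta$. If $\iota=0$, then $S_1=\beta\log|\xi|^2$ is the sum of $-\beta\Re(\xi^2)$, an affine function, and a power series in the monomials $\beta u_1^ju_2^{2k}$ with $j+2k\geq3$. In this case $\beta\ll\min\{D^3,D\varDelta^2,\varDelta^4\}$, so the series has bounded derivatives in $Du_1$, $\varDelta u_2$.

Thus $\phi$ is a normalized bump function in $Du_1$, $\varDelta u_2$ times a quadratic phase. Integration by parts in
\[
\langle\mathsf T(w)\phi,\phi\rangle=\int\psi(2w_2\xi)\,\phi(\xi+w_1/2)\,\overline{\phi(\xi-w_1/2)}\,\nd\xi
\]
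gives the bound $O((1+\|w\|)^{-5})$, where
\[
\|w\|=D|\Re w_1|+\varDelta|\Im w_1|+\frac{|\Re p_2|}{\varDelta}+\frac{|\Im p_2+2\iota\beta\Re w_1/c_F|}{D},\qquad p_2=w_2-\frac{i\beta w_1}{c_F}.
\]
Put $p_1=w_1$ if $\iota=0$, and $p_1=w_1-ic_Fp_2/2\beta$ if $\iota=1$. Using $\beta=MD$ in the second case, we find
\[
M|\Re p_1|+\varDelta|\Im p_1|+|\Re p_2|/\varDelta+|\Im p_2|/M\ll\|w\| .
\]
Define $g_0\in G$ by $wg_0=(\lambda p_1,p_2/\lambda)$, with $\lambda=i\sqrt{M\varDelta}$. The last inequality reads $|\Re(wg_0)|/R+R|\Im(wg_0)|\ll\|w\|$, with $R=\sqrt{M/\varDelta}$. Since $g_0\mathsf T(wg_0)g_0^{-1}=\mathsf T(w)$, the lemma follows. \qed

\section{Analysis for the Horospherical Mean Square}

From now on $P\geq|s|$ is large and $0<\eta<1/10$ is fixed; implied constants may depend on $\eta$. Put
\[
\CN(Y,\theta)=\sup_\vartheta\sum_{\substack{0<|q|\leq\min\{Y,P\}\\|\arg q-\vartheta|\leq\theta}}|a(q)|^2 .
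\]
For $R>0$ let $K(R)$ be the least number $K\geq1$ such that
\begin{equation}\label{5eq: K}
\CN(Y,\theta)\leq K\,Y\big(\theta Y+\sqrt Y+|s|\big)\qquad\text{for all }Y>0,\ \theta\geq R^{-2}.
\end{equation}
It is non-decreasing in $R$, and Lemma \ref{lem: HB} gives
\begin{equation}\label{5eq: base}
K(R)\ll(1+R^2)P^\eps .
\end{equation}
The next two lemmas compare sector sums with integrals of $\CH$ over boxes, one in each direction.

\begin{lem}\label{lem: upper}
Let $v\in I(\tau)$ have frequency $\varLambda$. Suppose that
\begin{equation}\label{5eq: conditions}
A/P\leq B\leq A,\qquad AB\ll1,\qquad(1+A^2)\varLambda\ll P^{1-2\eta}.
\end{equation}
Then
\[
\int_{\CB_\vartheta(A,B)}\CH(w)\,\nd w\ll P^\eps K(A)\,AB\min\{1,PA\}.
\]
\end{lem}

\begin{lem}\label{lem: lower}
Let $R$ be large, $\varLambda\geq R^2+|s|$, and $Y=8R^2\varLambda$. There is $v\in I(\tau)$ of frequency $\varLambda$ such that, for a constant $C$ and all $\vartheta$,
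\[
\sum_{\substack{Y\leq|q|\leq2Y\\|\arg q-2\vartheta|\leq R^{-2}}}|a(q)|^2\ll\frac{Y^2}{R^2}\int_{C\CB_\vartheta(R),\ |w|\geq1}\CH(w)\,\nd w .
\]
\end{lem}

\subsection{Two Uncertainty Inequalities}

The uniformity in $s$ comes from part (1) of the following lemma.

\begin{lem}\label{lem: uncertainty}
For $v\in I(\tau)$ put $\|v\|_*^2=\int(1+|u|)\big(|v(1,u)|^2+|v^*(1,u)|^2\big)\nd u$.

{\rm(1)} We have $|s|\int|\widehat v(y)|^2|y|^{-1}\nd y\ll\|v\|_*^2$.

{\rm(2)} Suppose that $\varPhi\geq0$ has integral $\ll\delta^{3/2}$ over every disc of radius $\delta\leq1$. Then $\int|\widehat v(y)|^2\varPhi(y)\,\nd y\ll\|v\|_*^2$.
\end{lem}

\begin{proof}
(1) For $|\tau|\leq1$ use \eqref{2eq: Hardy}. Let $|\tau|>1$ and $\chi(y)=|y|^{-2i\tau}$. By Plancherel's theorem,
\[
\iint\frac{|\widehat v(y)-\widehat v(y')|^2}{|y-y'|^3}\,\nd y\,\nd y'\doteq\int|u|\,|v(1,u)|^2\nd u,
\]
and likewise for $v^*$. By \eqref{2eq: star},
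\[
|\widehat v(y)|\,|\chi(y)-\chi(y')|\leq|\widehat v(y)-\widehat v(y')|+|\widehat{v^*}(y)-\widehat{v^*}(y')| .
\]
Finally $\int|\chi(y)-\chi(y')|^2|y-y'|^{-3}\nd y'\gg|\tau/y|$, as one sees from the range $|y'-y|\leq|y/10\tau|$.

(2) Split $v(1,u)=\sum_{j\geq0}V_j(u)$ according to $2^j\leq1+|u|<2^{j+1}$. Then $\widehat V_j=\widehat V_j*k_j$, with $k_j(y)=4^jk(2^jy)$ for a fixed Schwartz function $k$. Hence $|\widehat V_j|^2\ll|\widehat V_j|^2*|k_j|$. By hypothesis $|k_j|*\varPhi\ll2^{j/2}$. Therefore
\[
\Big(\int|\widehat v|^2\varPhi\Big)^{1/2}\ll\sum_j2^{j/4}\|V_j\|\ll\Big(\sum_j2^j\|V_j\|^2\Big)^{1/2}\ll\|v\|_* .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem: upper}}

Write $w=\lambda w_0$ with $|w_0|=1$. We have $\||y|^jg_{w_0}W_v\|\ll_j\varLambda^j$, so
\[
\int_{|w|\leq A}|g_wW_v(q/4)|^2\nd w\ll_jA^4\big(A^2\varLambda/|q|\big)^{2j}.
\]
By \eqref{5eq: conditions} and Lemma \ref{lem: HB}, the terms $|q|>P$ in \eqref{2eq: H} contribute $O(A^4P^{-10})$, and so do all the terms if $A\leq1/P$. This is acceptable.

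It remains to treat the terms $|q|\leq P$. Cut the box into shells $A_1/2<|w|\leq A_1$, with $A_1=2^{-j}A$, and put $\theta=\min\{1,B/A_1\}$. Then $\theta\geq1/P$ and $A_1^2\theta\leq A_1B\ll1$. It suffices to bound the contribution of one shell by
\begin{equation}\label{5eq: shell}
K(A_1)\,A_1^2\theta\log P .
\end{equation}

The shell is stable under $(w_1,w_2)\mapsto(w_2,-w_1)$. After translating $v$ by this rotation, we may assume $|w_1|\leq|w_2|$. Write $w=\lambda(x,1)$ and $v_x=\bn(x)v$. Then $\nd w\doteq|\lambda|^4\nd^\times\lambda\,\nd x$ and
\[
|\lambda|\asymp A_1,\qquad\arg(\lambda^2)=2\vartheta+O(\theta),\qquad|x|\leq1,\qquad\Im x\ll\theta .
\]
Also $|\widehat{g_wv}(q/4)|=|\lambda|^{-2}|\widehat{v_x}(q/4\lambda^2)|$. Substituting $y=q/4\lambda^2$, we bound the contribution of the shell by
\begin{equation}\label{5eq: Phi}
A_1^4\theta\iint|\widehat{v_x}(y)|^2\varPhi(y)\,\nd y\,\nd x,\qquad
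\varPhi(y)=\frac1{\theta Y^2}\sum_{\substack{|q|\asymp Y,\ |q|\leq P\\ \arg(q/y)=2\vartheta+O(\theta)}}|a(q)|^2,
\end{equation}
where $Y=A_1^2|y|$. Put $K_1=K(A_1)/A_1^2\theta$. For any $\theta'\geq\theta$, apply \eqref{5eq: K} to the wider angle $\theta'+A_1^{-2}$. This gives, for a constant $C$,
\begin{equation}\label{5eq: widen}
\frac{\CN(CY,C\theta')}{\theta'Y^2}\ll K_1+\frac{K(A_1)}{\theta'}\Big(\frac1{\sqrt Y}+\frac{|s|}Y\Big).
\end{equation}

In the region $Y\leq|s|^2$, take $\theta'=\theta$. This gives $\varPhi(y)\ll K_1(1+|s|/|y|)$.

Next consider a disc with center $y$ and radius $\delta\leq\min\{1,|y|/2\}$ which meets the region $Y>|s|^2$. Take $\theta'=\theta+\delta/|y|$. A given $q$ occurs in $\varPhi$ on a part of the disc of area $\ll\delta\min\{\delta,\theta|y|\}\asymp\delta^2\theta/\theta'$. All the $q$ which occur lie in a sector of angle $O(\theta')$. Moreover $\theta'\sqrt Y\geq(A_1^2\theta\delta)^{1/2}$. So by \eqref{5eq: widen} the integral of $\varPhi$ over the disc is
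\[
\ll\delta^2\Big(K_1+\frac{K(A_1)}{(A_1^2\theta\delta)^{1/2}}\Big)\ll K_1\delta^{3/2}.
\]
If instead $|y|<2\delta$, cover each dyadic annulus about $0$ by $O(1)$ discs of the above kind. Thus the restriction of $\varPhi/K_1$ to $Y>|s|^2$ satisfies the hypothesis of Lemma \ref{lem: uncertainty} (2).

The two parts of Lemma \ref{lem: uncertainty} now give $\int|\widehat{v_x}|^2\varPhi\ll K_1\|v_x\|_*^2$. Since $|v_x(1,u)|=|u|^{-2}|v(x+1/u,1)|$,
\[
\|v_x\|_*^2=\int\Big(1+\frac1{|x'-x|}\Big)\big(|v(x',1)|^2+|v^*(x',1)|^2\big)\nd x' .
\]
The integral of this over $|x|\leq1$, $\Im x\ll\theta$ is $O(\theta\log(2/\theta))$. So \eqref{5eq: Phi} is $O(A_1^4\theta^2K_1\log P)$, which is \eqref{5eq: shell}. \qed

\subsection{Proof of Lemma \ref{lem: lower}}

Choose $v$ so that
\[
W=W_v=\sqrt\varLambda\;b(r-\log\varLambda)\,b(\varLambda\omega).
\]
Then $\|W\|=1$. Since $|\tau|\leq\varLambda$, \eqref{2eq: f} shows that $v$ has frequency $\varLambda$. On the support of $W$ we have $\Im y\ll1$ and $\Im(1/y)\ll\varLambda^{-2}$. So for the {\it real} Lie algebra we have the stronger bounds
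\[
\|\mathsf eW\|+\|\mathsf hW\|+\|\mathsf fW\|\ll1 .
\]

Let $|\Re x|\leq c$ and $|\Im x|\leq c/R^2$, with $c$ a small constant, and put $W_x=\bn(x)W$. We have $\bn(x)^{-1}\,z\mathsf e\,\bn(x)=z(\mathsf e+x\mathsf h-x^2\mathsf f)$. Taking $z=1$ and $z=i$, we obtain
\begin{gather*}
\|(\Im y)W_x\|\ll1+|\Im x|\varLambda\ll\varLambda/R^2,\\
\|(\Re y-\varLambda)W_x\|\leq\|(\Re y-\varLambda)W\|+O(c\varLambda)\leq\varLambda/10 .
\end{gather*}
By Chebyshev's inequality, at least half of the mass of $|W_x|^2$ lies in a region
\[
\varLambda/2\leq|y|\leq2\varLambda,\qquad\arg y\ll R^{-2}.
\]
Let $q$ be as in the lemma. If $y=q/4\lambda^2$ is in this region, then $w=\lambda(x,1)$ lies in $C\CB_\vartheta(R)$ and $|w|\geq R$. Therefore
\[
\int_{C\CB_\vartheta(R),\ |w|\geq1}|g_wW(q/4)|^2\nd w\gg R^4\int\nd x\gg R^2 .
\]
Multiply by $|a(q)|^2/|q|^2$, sum over $q$, and compare with \eqref{2eq: H}. \qed

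\section{Proof of Proposition \ref{prop: global} and Theorem \ref{thm: sector}}

\subsection{Contribution from the Constant Term}

Two vectors of $L_g$ of length less than $1$ are proportional, because their determinant lies in $\SO$. Let $\mathcal U\subset\quo$ be the set where $L_g$ has a primitive vector $w_g$ with $|w_g|<1$; it is unique up to units. Put $E^{\mathrm c}(g)=\CC((0,1)g)\boldsymbol e_0$ when $|(0,1)g|<1$. Extend this to $\mathcal U$ by $\varrho$-equivariance, and by zero outside $\mathcal U$. Let $E^\flat=E-E^{\mathrm c}$.

\begin{lem}\label{lem: constant}
Let $v$ and $\phi$ have frequency $P$, and let $\CB=\CB_\vartheta(A,B)$ with $A\leq P$. Then
\begin{align}
\label{6eq: a}
&\int_{\CB,\ |w|\geq1}|\CC(w)|^2\nd w\ll P^\eps B,\\
\label{6eq: b}
&\int_{\mathcal U}\#\big(\CB\cap L_g\smallsetminus\SO w_g\big)\,|E^{\mathrm c}(g)|^2\nd g\ll P^\eps A^2B^2,\\
\label{6eq: c}
&\int_{|w|<1}|\CC(w)|^2\sum_{n\neq0}|g_w\phi(n)|^2\nd w\ll P^\eps .
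\end{align}
\end{lem}

\begin{proof}
Write $w=\lambda w_0$ with $|w_0|=1$. By \eqref{2eq: constant}, $|\CC(w)|^2\nd w\ll P^\eps\nd^\times\lambda\,\nd m(w_0)$ for a measure $m$ of bounded mass. For given $w_0$ and $|\lambda|$, the condition $w\in\CB$ confines $\arg\lambda$ to a set of measure $O(B/|\lambda|)$. This gives \eqref{6eq: a}.

For any function $h\geq0$ on $\BC$,
\[
\int_{|\lambda|<1}\sum_{n\neq0}h\Big(\frac n\lambda\Big)\frac{\nd^\times\lambda}{|\lambda|^2}\doteq\int h(u)\sum_{0<|n|<|u|}\frac1{|n|^2}\,\nd u\ll\int h(u)\log(2+|u|)\,\nd u .
\]
The choice $h=|g_{w_0}\phi|^2$ gives \eqref{6eq: c}, since $\||\xi|^2g_{w_0}\phi\|\ll P$. For \eqref{6eq: b}, unfold by \eqref{2eq: unfold}. The mean of the counting function over $g=\rn(z)g_w$ is
\[
\sum_{n\neq0}\int\boldsymbol 1_{\CB}((n,z)g_w)\,\nd z=\frac1{|\lambda|^2}\sum_{n\neq0}h\Big(\frac n\lambda\Big),\qquad h(u)=\int\boldsymbol 1_{\CB}((u,z)g_{w_0})\,\nd z .
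\]
This $h$ is supported on $|u|\leq A$, and its integral is $\mathrm{vol}(\CB)\ll A^2B^2$.
\end{proof}

\begin{lem}\label{lem: J}
Under the hypotheses of Lemma {\rm\ref{lem: upper}},
\[
\int_{\quo}\#\big(\CB_\vartheta(A,B)\cap L_g\smallsetminus\{0\}\big)\,|E^\flat(g)|^2\nd g\ll P^\eps K(A)\,AB\min\{1,PA\}.
\]
\end{lem}

\begin{proof}
First count only primitive $w$. For those with $|w|<1$, the integral unfolds to one of $\CH(w)$. Those with $|w|\geq1$ occur only if $A\geq1$, and for them we use $|E^\flat|^2\leq2|E|^2+2|E^{\mathrm c}|^2$. The first term unfolds to an integral of $\CH(w)+|\CC(w)|^2$, and the second is covered by \eqref{6eq: b}. So Lemma \ref{lem: upper} and \eqref{6eq: a} give the stated bound for primitive vectors.

Apply this to the boxes $d^{-1}\CB_\vartheta(A,B)=\CB_{\vartheta-\arg d}(A/|d|,B/|d|)$, for $0\neq d\in\SO$. It remains to note that $\sum_d|d|^{-2}\min\{1,PA/|d|\}\ll\min\{1,PA\}\log P$.
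\end{proof}

\subsection{Application of the Geometry of Numbers}

Let a lattice in $\mathbb R^4$ have successive minima $\mu_1\leq\dots\leq\mu_4$ with respect to a symmetric convex body. We use three classical facts \cite[Chapter VIII]{Cas}. The number of lattice points in the body is $\asymp\prod_j\max\{1,1/\mu_j\}$. The product $\mu_1\mu_2\mu_3\mu_4$ is $\asymp1$ if the covolume and the volume of the body are both $\asymp1$. Finally $\mu_4\mu_1^*\asymp1$, where $\mu_1^*$ is the first minimum of the dual lattice for the polar body. By the first fact,
\begin{equation}\label{6eq: doubling}
\#(C\CB\cap L_g)\ll C^4\,\#(\CB\cap L_g),\qquad C\geq1,
\end{equation}
for any box $\CB$.

\begin{lem}\label{lem: count}
Let $R\geq1$, and let $v\in I(\tau)$ have frequency $\varLambda$, with $\max\{R^2,P^{2\eta}\}\varLambda\leq P$. Then
\[
\int_{\quo}\#\big(\CB_\vartheta(R)\cap L_g\big)\,|E^\flat(g)|^2\nd g\ll P^\eps\big(P^{2\eta}+K(P^{-\eta}R)\big).
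\]
\end{lem}

\begin{proof}
The lattice $L_g$ has covolume one and is self-dual for the pairing $(c_F/2\pi)\Im\det(w,w')$. The box $\CB_\vartheta(R)$ has volume $\asymp1$, and its polar body lies in a constant multiple of $\CB_{-\vartheta}(R)$. Let $\mu_\pm$ be the first minimum of $L_g$ for $\CB_{\pm\vartheta}(R)$. Since $1/\mu_1\mu_2\mu_3\asymp\mu_4\ll1/\mu_-$,
\[
\#\big(\CB_\vartheta(R)\cap L_g\big)\ll1+\mu_+^{-2}+\mu_-^{-1}\ll P^{2\eta}+\sum_\pm\sum_{\mu}\frac{\#\big(\mu\CB_{\pm\vartheta}(R)\cap L_g\smallsetminus\{0\}\big)}{\mu^2},
\]
where $\mu=2^{-j}P^{-\eta}$ with $j\geq0$.

Every $L_g$ has a non-zero point in a fixed ball. So $\int|E^\flat|^2\ll P^\eps$, by Lemma \ref{lem: J} and \eqref{5eq: base}. This handles the term $P^{2\eta}$. For the others, apply Lemma \ref{lem: J} with $A=\mu R$ and $B=\mu/R$. Then $AB=\mu^2$ cancels the denominator, $K(A)\leq K(P^{-\eta}R)$, and $\sum_\mu\min\{1,P\mu R\}\ll\log P$.
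\end{proof}

\subsection{Induction on the Angle}

\begin{lem}\label{lem: K}
We have $K(\sqrt P)\ll_\eps P^\eps$.
\end{lem}

\begin{proof}
We claim that for $1\leq R\leq\sqrt P$,
\begin{equation}\label{6eq: recursion}
K(R)\ll P^\eps\big(P^{2\eta}+K(P^{-\eta}R)\big).
\end{equation}
Denote the right side by $K'$. Let $\theta\geq R^{-2}$ and $1\leq Y\leq P$, and put
\[
\theta_1=\theta+4/\sqrt Y+16|s|/Y .
\]
By a dyadic decomposition, it suffices to show that the sum of $|a(q)|^2$ over $Y\leq|q|\leq2Y$ and $|\arg q-2\vartheta|\leq\theta_1$ is $O(K'\theta_1Y^2)$.

If $\theta_1\geq P^{-2\eta}$, this follows from Lemma \ref{lem: HB}. Otherwise put $R_1=\theta_1^{-1/2}$ and $\varLambda=Y/8R_1^2$. Then $P^\eta<R_1\leq R$, $\varLambda\geq R_1^2+|s|$, and $R_1^2\varLambda\leq P$. Let $v$ be the vector from Lemma \ref{lem: lower}. By that lemma and \eqref{2eq: unfold}, our sum is
\[
\ll\theta_1Y^2\int_{\quo}\#\big\{w\in C\CB_\vartheta(R_1)\cap L_g:w\text{ primitive},\ |w|\geq1\big\}\,|E(g)|^2\nd g .
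\]
Use $|E|^2\leq2|E^\flat|^2+2|E^{\mathrm c}|^2$. The first term contributes $O(K')$ to the integral, by \eqref{6eq: doubling} and Lemma \ref{lem: count}. The second contributes $O(P^\eps)$, by \eqref{6eq: b}. This proves \eqref{6eq: recursion}.

Starting from $R=\sqrt P$, at most $1/2\eta+1$ applications of \eqref{6eq: recursion} bring us to $R\leq1$, where \eqref{5eq: base} applies. Thus $K(\sqrt P)\ll P^{2\eta+\eps/\eta}$. Take $\eps=\eta^2$, and let $\eta$ be small.
\end{proof}

\subsection{Proof of Theorem \ref{thm: sector}}

Take $P$ to be a large constant multiple of $Y|s|$, and replace $\theta$ by $\theta+1/P$. Lemma \ref{lem: K} gives the required bound with $(1-1/2s)\ZL(s,q)$ in place of $\ZL(s,q)$. Lemma \ref{lem: center} removes the extra factor. \qed

\subsection{Proof of Proposition \ref{prop: global}}

Take $P$ to be a large constant multiple of $(R\varLambda|s|)^4$. Since $\phi$ is a wave packet, \eqref{2eq: theta2} and \eqref{6eq: doubling} give
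\[
|\Theta(g)|^2\ll\sum_{j\geq0}2^{-5j}\,\#\big(2^j\CB_0(R)\cap L_g\big)\ll\#\big(\CB_0(R)\cap L_g\big).
\]
So by Lemmas \ref{lem: count} and \ref{lem: K}, the function $\Psi_1=\langle E^\flat,\Theta\rangle$ satisfies $\|\Psi_1\|^2\ll P^{2\eta+\eps}$.

The remainder $\langle E^{\mathrm c},\Theta\rangle$ is supported on $\mathcal U$. At $g=\rn(z)g_w$ with $|w|<1$, it equals
\[
\CC(w)\,\overline{g_w\phi(0)}+\CC(w)\sum_{n\neq0}\overline{g_w\phi(n)}\,\psi(-n^2z).
\]
The first term has moderate growth and does not depend on $z$, so it is orthogonal to cusp forms. Call the second term $\Psi_2$. By Parseval's identity in $z$ and \eqref{6eq: c}, we have $\|\Psi_2\|^2\ll P^\eps$. Since $\eta$ is arbitrary, $\Psi=\Psi_1+\Psi_2$ has the required properties. This completes the proof of Proposition \ref{prop: global}, and with it those of Theorems \ref{thm: uniform} and \ref{thm: main}. \qed

\end{document}
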